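\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfr}{\mathsf r}

\title{Limit profile for $q$-deformed card shuffles\\ in the type $A$ Iwahori--Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
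We determine the total variation limit profile of three random walks on $\cH_q(S_n)$: the short systematic scan, the $q$--random--to--random shuffle, and the $q$--deformed $k$--star transposition shuffle. For fixed $q>1$, Arfaee and Wong proved cutoff at $\frac n2$ with a window of order at most $\sqrt n$, and conjectured that the mixing time is $\frac12(n+\log_q n)+O(1)$. We show that it is $\frac n2+O(1)$, so the conjecture is false. The three chains have the same explicit profile, and we find both of its tails up to constant factors. For the scan we also remove the assumption that $q$ is fixed: its mixing time is $\log_q[\lfloor n/2\rfloor+1]_q+O(1+1/\log q)$, uniformly over all $q>1$.
\end{abstract}

\section{Introduction}

This paper describes how three card shuffles approach the Mallows measure $\pi(w)\propto q^{\ell(w)}$ on $S_n$, where $q>1$. They are the short systematic scan $K$ of Diaconis and Ram \cite{DR}, the $q$--random--to--random shuffle $R$ of Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL}, and the $q$--deformed $k$--star transposition shuffle $P$ of Arfaee and Wong \cite{AW}. For fixed $q$ we compute the limit of the total variation distance at each time $\frac n2+s$, and obtain the same function of $s$ for all three chains. This disproves a conjecture of \cite{AW}. For the scan, we also locate the cutoff when $q$ depends on $n$ in an arbitrary way.

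\subsection{History of the problem}

The cutoff for random transpositions is due to Diaconis and Shahshahani \cite{DS}. Teyssier \cite{Tey} found the limit of the distance inside the cutoff window, called the limit profile, and Nestoridi \cite{Nes} showed that star transpositions have the same profile. Jain and Sawhney \cite{JS} gave another proof of Teyssier's theorem. They approximate the walk by a permutation that fixes a random set of cards and is uniform on the others. We follow their idea of approximating the whole law by an explicit measure. Their comparison is made in $\ell^2$, while most of ours has to be made in $\ell^1$.

Diaconis and Ram \cite{DR} identified Metropolis moves for the Mallows measure with generators of the Iwahori--Hecke algebra. They placed the mixing time of the scan between about $\frac n4$ and $\frac n2+\log_q n+O(1)$. Diaconis, Ram and Simper \cite{DRS} proved that a related chain, induced by random transvections, needs order $n$ steps from the identity. When the adjacent pair is chosen at random instead of by a scan, the limit profile was found by Zhang \cite{Zha}.

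The sharpest earlier results on $K$, $R$ and $P$ are those of Arfaee and Wong \cite{AW}. For fixed $q>1$ they proved $\ell^2$ cutoff at $\frac12(n+\log_q n)$ with a bounded window, and in total variation
\[
 \frac n2-\sqrt{\frac{n-1}{2(q-1)}}-O(1)\;\le\;\tmix(\delta)\;\le\;\frac n2+\frac12\log_q n+O(1).
\]
Their Conjecture~6.8 asserts that the upper bound is the true value.

\subsection{Main results}\label{sec:main}

Write $\theta=q^{-1}$, $[r]=[r]_q=\frac{q^r-1}{q-1}$ and $[r]!=[1][2]\cdots[r]$. Let $X$ be $K$, $R$ or $P$; the definitions are recalled in Section~\ref{sec:chains}. For $P$, the parameter $1\le k\le n-1$ may depend on $n$. Set
\[
 d_n(t)=\max_x\|X^t_x-\pi\|_{\TV},\qquad \tmix(\delta)=\min\{t:d_n(t)\le\delta\}.
\]

The profile is expressed through a random walk on pairs $(g,y)$, where $g\ge0$ is an integer and $y$ is called the height. Its steps from $(g,y)$ are as follows.
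\begin{equation}\label{eq:walk}
\begin{array}{lll}
 \text{type}&\text{new state}&\text{probability}\\ \hline
 \text{up}&(g-2,\,y+1)&(1-\theta^g)(1-\theta^{g-1})\\
 \text{level}&(g-1,\,y)&2\theta^g(1-\theta^g)\\
 \text{fixed}&(g-1,\,y)&(q-1)\theta^g(1-\theta^g)\\
 \text{down}&(g,\,y-1)&\theta^{2g}
\end{array}
\end{equation}
Start the walk at $(n,-\frac n2)$. For $y\in\frac n2+\mathbb Z$, let $D_y$ count its down steps from height $y$, and let $F_y$ count its fixed steps at height $y$. The law of $(D_y,F_y)_y$ converges as $n\to\infty$ with fixed parity (Lemma~\ref{lem:limit}). Given $s\in\frac12\mathbb Z$, take the limit with $n\equiv2s\pmod2$ and define
\begin{equation}\label{eq:gamma}
 \sum_{r\ge0}\gamma_rz^r=\prod_{y\in s+\mathbb Z}\bigl(1+zq^{-y}\bigr)^{D_y-1}\Bigl(1+\frac{zq^{-y}}{q-1}\Bigr)^{F_y},
\end{equation}
\[
 \Lambda_s=\sum_{r\ge0}\gamma_r\,q^{-\binom r2-rs},\qquad \Phi_q(s)=\E\,(1-\Lambda_s)_+ .
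\]

\begin{theorem}[Limit profile]\label{T-profile}
Fix $q>1$ and $s\in\frac12\mathbb Z$, and let $X$ be $K$, $R$ or $P$. As $n\to\infty$ with $n\equiv2s\pmod 2$,
\[
 d_n\Bigl(\frac n2+s\Bigr)\longrightarrow\Phi_q(s).
\]
Moreover, there is $c=c(q)>0$ such that for every $s\ge0$,
\[
 c\,q^{-s}\le\Phi_q(s)\le c^{-1}q^{-s},\qquad \frac{c}{[2s]!}\le1-\Phi_q(-s)\le\frac1{[2s]!}.
\]
\end{theorem}

Since $d_n$ is nonincreasing, this settles the conjecture.

\begin{corollary}\label{cor:conj}
For fixed $q>1$ and $\delta\in(0,1)$, each of the three chains has $\tmix(\delta)=\frac n2+O(1)$. In particular, $d_n\bigl(\lfloor\frac12(n+\log_q n-c)\rfloor\bigr)\to0$ for every $c$, and \cite[Conjecture~6.8]{AW} is false.
\end{corollary}

The three profiles agree because the three laws themselves are close. We compare them with a \emph{marking shuffle} $Q_t$ (Definition~\ref{def:Q}). It moves a random set of cards to one end of the deck, puts the remaining cards in Mallows order, and sends the chosen cards back by Metropolis moves. Both its density and its spectrum can be written down exactly.

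\begin{theorem}[Comparison]\label{T-compare}
Fix $q>1$. There are $C,c>0$, depending only on $q$, such that for $X=K,R,P$ and $0\le t\le n$,
\[
 \max_x\|X^t_x-Q_t(x,\cdot)\|_{\TV}\le Ce^{-ct}.
\]
\end{theorem}

For the scan, the marking shuffle gives bounds that hold on the whole range of $q$.

\begin{theorem}[The scan for every $q$]\label{T-scan}
Let $X=K$, $n\ge8$ and $N=\lfloor n/2\rfloor$. For every $q>1$ and $t\ge0$,
\[
 d_n(t)\le9\,q^{-t}\,[N+1].
\]
For $\delta\in(0,1)$ there is $C_\delta$, independent of $n$ and $q$, such that
\[
 \bigl|\tmix(\delta)-\log_q[N+1]\bigr|\le C_\delta\Bigl(1+\frac1{\log q}\Bigr).
\]
Consequently, the scan has total variation cutoff along every sequence $q_n>1$.
\end{theorem}

Up to the stated error, this time equals $\frac n2+\log_q\min\{n,\frac q{q-1}\}$.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and states the standard facts that we use. In Section~\ref{sec:marking} we compute the density and the eigenvalues of the marking shuffle. Section~\ref{sec:compare} proves Theorem~\ref{T-compare}, Section~\ref{sec:profile} proves Theorem~\ref{T-profile}, and Section~\ref{sec:scan} proves Theorem~\ref{T-scan}.

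\section{Background and Preliminaries}\label{sec:background}

\subsection{The Iwahori--Hecke algebra and the three chains}\label{sec:chains}

Let $\cH=\cH_q(S_n)$ have the usual basis $T_w$, with $T_i=T_{s_i}$ and $T_i^2=(q-1)T_i+q$. Put $\tau_w=q^{-\ell(w)}T_w$ and $\tau_i=\tau_{s_i}$. We read $w$ as the deck in which card $j$ lies in position $w(j)$. By \cite[Theorem~4.3]{DR}, left multiplication by $\tau_i$ is the Metropolis move at positions $i,i+1$. The two cards are exchanged surely if the smaller one is on the left, and with probability $\theta$ otherwise.

We call $A=\sum_wA(w)\tau_w$ \emph{stochastic} if its coefficients form a probability vector, and we identify it with that vector. It defines the kernel whose row $x$ is $A\tau_x$. Let $\cH_{[a,b]}$ be the subalgebra generated by $\tau_a,\dots,\tau_{b-1}$. Let $U_{[a,b]}\in\cH_{[a,b]}$ be the Mallows measure on the permutations of $\{a,\dots,b\}$; it is the idempotent of the trivial representation. Thus $U=U_{[1,n]}$ represents $\pi(w)=q^{\ell(w)}/[n]!$, and $AU=UA=U$ for stochastic $A$.

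Set $L_1=1$ and $L_m=\tau_{m-1}\cdots\tau_1\tau_1\cdots\tau_{m-1}$. The three chains are
\begin{align}
 K&=L_n=\theta^{n-1}+(1-\theta)\sum_{i<n}\theta^{i-1}\tau_{(i\,n)},\label{eq:K}\\
 R&=\frac1{[n]^2}\sum_{i,j=1}^nq^{2n-i-j}\,(\tau_i\cdots\tau_{n-1})(\tau_{n-1}\cdots\tau_j),\label{eq:R}\\
 P&=\frac1{[n]}+\frac{q[n-1]}{[n]\,\Sigma_k}\sum_{m=n-k+1}^n\ \sum_{i<m}q^{m-1-i}\tau_{(i\,m)},\qquad \Sigma_k=\sum_{l=1}^k[n-l].\label{eq:P}
\end{align}
The \emph{reflection} $\tau_i\mapsto\tau_{n-i}$ permutes the basis. It is conjugation by $T_{w_0}$, so it fixes every central element. We write $\bar K$ for the reflection of $K$.

\subsection{Distances}

Let $\|A\|_1=\sum_w|A(w)|$ and $\|A\|_2^2=\sum_wA(w)^2/\pi(w)$. Cauchy--Schwarz gives $\|A\|_1\le\|A\|_2$. A product of basis elements is stochastic, so
\[
 \|AB\|_1\le\|A\|_1\|B\|_1 .
\]
In particular $\max_x\|A\tau_x\|_1=\|A\|_1$. Hence the identity is the worst starting state in total variation, and $d_n(t)=\frac12\|X^t-U\|_1$.

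\subsection{Representations and generic degrees}

The irreducible modules $S^\lambda$ are indexed by $\lambda\vdash n$, and they restrict to Young subalgebras by the same rules as for $S_n$. Write $\chi_\lambda$ for the character, $d_\lambda$ for the dimension, and
\[
 t_\lambda=[n]!\,\sigma_\lambda,\qquad \sigma_\lambda=q^{\sum_i(i-1)\lambda_i}\prod_{\square\in\lambda}[\operatorname{hook}(\square)]^{-1}
\]
for the generic degree. We need the following two identities \cite[Section~7.2]{GP}, \cite{DR}, in which $*$ is the anti-involution $T_w\mapsto T_{w^{-1}}$:
\begin{gather}
 \sum_wq^{-\ell(w)}T_wAT_{w^{-1}}\ \text{ acts on $S^\lambda$ as the scalar }\chi_\lambda(A)/\sigma_\lambda,\label{eq:schur}\\
 \|A\|_2^2=\sum_\lambda t_\lambda\,\chi_\lambda(A^*A).\label{eq:planch}
\end{gather}
The $L_m$ commute and are diagonal in the seminormal basis \cite{Ram}. On the vector of a standard tableau in which $m$ occupies the box $\square$, the eigenvalue of $L_m$ is $\theta^{m-1-c(\square)}$, where $c(\square)$ is the content.

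The number $\sigma_\lambda$ is the value of the Schur function $s_\lambda$ under the specialization that sends the $r$th complete symmetric function to $1/[r]!$ \cite[I.3, Examples 1--2]{Mac}. Let $j=n-\lambda_1$ and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Pieri's rule gives $t_\lambda\le\binom nj_qt_{\bar\lambda}$, and likewise $d_\lambda\le\binom njd_{\bar\lambda}$. Since $\sum_{\mu\vdash j}t_\mu d_\mu=[j]!$ and $[n-i]\le\theta^i[n]$, we get
\begin{equation}\label{eq:degrees}
 t_{(n-j,j)}\le[n]^j,\qquad \sum_{\lambda:\,\lambda_1=n-j}t_\lambda d_\lambda\le\frac{(n[n])^j}{j!}\,\theta^{\binom j2}.
\end{equation}

\subsection{The Motzkin path of a permutation}

For $w\in S_n$ let $h_i=\#\{j\le i:w(j)>i\}$. Call the index $i$ \emph{up} if $w(i)$ and $w^{-1}(i)$ both exceed $i$, \emph{down} if both are less than $i$, \emph{fixed} if $w(i)=i$, and \emph{level} otherwise. Then $h_i-h_{i-1}$ equals $1,-1,0,0$ respectively. This encoding is classical; see Biane \cite{Bia} and Elizalde \cite{Eli}. Define
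\[
 x_i(w)=\begin{cases}\theta^{h_{i-1}}&\text{if $i$ is fixed},\\ (q-1)\theta^{h_{i-1}}&\text{if $i$ is down},\\ 0&\text{otherwise.}\end{cases}
\]
If $j\notin\{i,i+1\}$, then $x_j$ is unchanged when $w$ is multiplied by $s_i$ on either side.

\section{The marking shuffle}\label{sec:marking}

Nothing in this section requires $q$ to be fixed.

\subsection{Definition and density}

For $I=\{i_1<\dots<i_m\}\subseteq[1,n]$, let $v_I$ be the shortest permutation with $v_I([1,m])=I$. Its length is $\sum_a(i_a-a)$. Define the stochastic element
\[
 M_I=\tau_{v_I}\,U_{[m+1,n]}\,\tau_{v_I^{-1}}.
\]

\begin{definition}\label{def:Q}
Let $I_0=[1,n]$. To obtain $I_{t+1}$ from $I_t$, choose $i\ge1$ with probability $(1-\theta)\theta^{i-1}$ and delete the $i$th smallest element of $I_t$, if there is one. The \emph{marking shuffle} is $Q_t=\E\,M_{I_t}$.
\end{definition}

The deletion rule is the geometric sampling of Gnedin and Olshanski \cite{GO}.

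\begin{lemma}\label{lem:marks}
Given $|I_t|=m$, the set $I_t$ equals $I$ with probability $q^{\ell(v_I)}/\binom nm_q$. For $1\le l\le n$, the process $J_t=|I_t\cap[1,l]|$ is a Markov chain that moves from $j$ to $j-1$ with probability $1-\theta^j$ and otherwise stays. Its $q$--integer satisfies
\[
 \E\,[J_t]=\theta^t[l],\qquad \E\bigl([J_t]\bigm||I_t|=m\bigr)=\frac{[l][m]}{[n]} .
\]
\end{lemma}

\begin{proof}
Holding times depend only on the size of the set, so for the first claim we may follow the successive deletions. Suppose that the set of size $m$ has law proportional to $q^{\Sigma I}$, where $\Sigma I$ is the sum of its elements. The next set is $I'$ with probability proportional to
\[
 q^{\Sigma I'}\sum_{x\notin I'}q^{\,x-\#\{y\in I':\,y<x\}}.
\]
The last exponent is the rank of $x$ in the complement of $I'$, so the sum does not depend on $I'$. This proves the first claim by induction.

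The transitions of $J_t$ are immediate from the definition. One step lowers $[J]$ on average by $q^{J-1}(1-\theta^J)=(1-\theta)[J]$. Conditioning on a deletion from a set of size $m$ divides this decrement by $1-\theta^m$, so such a deletion multiplies the mean of $[J]$ by $[m-1]/[m]$.
\end{proof}

Thus $Q_t=\sum_m\Prob(|I_t|=m)\,\Pi_m$, where
\[
 \Pi_m=\binom nm_q^{-1}\sum_{|I|=m}q^{\ell(v_I)}M_I .
\]
Up to a scalar, $\Pi_m$ is a relative norm in the sense of Jones \cite{Jon}; see also \cite{Las}. We need all of its coefficients.

\begin{proposition}\label{prop:density}
For $|I|=m$, let $Y_I=\sum_w\prod_{i\in I}x_i(w)\,T_w$. Then
\begin{equation}\label{eq:Y}
 Y_I=q^{\ell(v_I)}[n-m]!\,M_I .
\end{equation}
Hence, with $e_m$ the elementary symmetric polynomial,
\[
 f_m(w):=\frac{\Pi_m(w)}{\pi(w)}=[m]!\;e_m\bigl(x_1(w),\dots,x_n(w)\bigr).
\]
\end{proposition}

\begin{proof}
The product $x_1\cdots x_m$ is the indicator that $w$ fixes $1,\dots,m$. This gives \eqref{eq:Y} for $I=[1,m]$. By induction on $\ell(v_I)$, it suffices to show that $Y_{s_iI}=\theta T_iY_IT_i$ when $i\in I$ and $i+1\notin I$. The $x_j$ with $j\ne i,i+1$ are constant on each double coset $\mathcal C=\langle s_i\rangle w\langle s_i\rangle$. So we must check that
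\begin{equation}\label{eq:local}
 \theta\,T_i\Bigl(\sum_{v\in\mathcal C}x_i(v)T_v\Bigr)T_i=\sum_{v\in\mathcal C}x_{i+1}(v)T_v .
\end{equation}

Take $w$ shortest in $\mathcal C$, and divide both sums by $\theta^{h_{i-1}(w)}$. If $w$ fixes $i$ and $i+1$, then $T_w$ commutes with $T_i$. The two sums are $T_w$ and $(1+(1-\theta)T_i)T_w$, and \eqref{eq:local} is the quadratic relation.

Otherwise $|\mathcal C|=4$. Let $\alpha$ and $\beta$ be the numbers of $j\in\{i,i+1\}$ with $w(j)<i$ and with $w^{-1}(j)<i$, respectively. Let $\omega\in\{0,1\}$ be the number with $w(j)\in\{i,i+1\}$. Write $\sfl$ and $\sfr$ for left and right multiplication by $T_i$. Reading off the types of $i$ and $i+1$, we find that the two sums are the following operators applied to $T_w$.
\[
\begin{array}{ccll}
\toprule
 \omega&(\alpha,\beta)&\text{sum with }x_i&\text{sum with }x_{i+1}\\ \midrule
 0&\text{any}&(q-1)A_\alpha(\sfr)A_\beta(\sfl)&(1-\theta)B_\alpha(\sfr)B_\beta(\sfl)\\
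 1&(0,0)&1&\theta\,\sfl\sfr\\
 1&(1,0)&\sfr&\sfl+(1-\theta)\sfl\sfr\\
 1&(0,1)&\sfl&\sfr+(1-\theta)\sfl\sfr\\
 1&(1,1)&q-1+\sfl\sfr&q+(q-1)(\sfl+\sfr+\sfl\sfr)\\
\bottomrule
\end{array}
\]
Here $(A_0,A_1,A_2)=(0,1,1+T)$ and $(B_0,B_1,B_2)=(0,T,q+qT)$, as polynomials in $T$. Both $\sfl$ and $\sfr$ satisfy $T^2=(q-1)T+q$. It follows that in each row the last entry is $\theta\,\sfl\sfr$ times the preceding one, which is \eqref{eq:local}.

Summing \eqref{eq:Y} over $I$ gives $\Pi_m=\frac{[m]!}{[n]!}\sum_{|I|=m}Y_I$, and this is the formula for $f_m$.
\end{proof}

\subsection{Eigenvalues}

\begin{proposition}\label{prop:gf}
Each $Q_t$ is central, and
\begin{equation}\label{eq:gf}
 \mathsf Q_n(z):=\sum_{t\ge0}Q_tz^t=\frac1{1-\theta^nz}\prod_{m=1}^n\frac{1-\theta^{n-m+1}L_mz}{1-\theta^{n-m}L_mz}.
\end{equation}
\end{proposition}

The same product of Jucys--Murphy elements occurs in work of Morton \cite{Mor}. The computation below is a $q$--analogue of one for shifted Schur functions \cite{OO}.

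\begin{proof}
Let $r=n-m$. For each $\nu\vdash m$ choose a primitive idempotent $E_\nu\in\cH_{[1,m]}$ belonging to $\nu$. Apply \eqref{eq:schur} to $A=\sum_\nu\sigma_\nu E_\nu U_{[m+1,n]}$, writing each permutation as $v_Iu$ with $u\in S_m\times S_r$. By \eqref{eq:schur} for the two factors, the sum over $u$ is $[r]!\,U_{[m+1,n]}$. By \eqref{eq:Y}, the sum over $I$ is then $\sum_IY_I$. Hence $\Pi_m$ is central, and its eigenvalue on $S^\lambda$ is
\[
 \Pi_m(\lambda)=\frac{[m]!}{[n]!\,\sigma_\lambda}\sum_\nu\sigma_\nu ,
\]
where $\lambda/\nu$ runs over the horizontal strips of size $r$.

The last sum is the specialization of $s_{\lambda/(r)}$. Put $l_i=\lambda_i+n-i$ for $1\le i\le n$, and $1/[a]!=0$ for $a<0$. The Jacobi--Trudi identity gives $\sigma_\lambda=\det(1/[l_i-n+j]!)_{i,j\le n}$. The sum is the same determinant with first column $1/[l_i-n+1-r]!$. With $p_a(x)=\prod_{i=0}^{a-1}(x-q^i)$ we have
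\[
 \frac{[l]!}{[l-a]!}=\frac{p_a(q^l)}{(q-1)^aq^{\binom a2}} .
\]
After row $i$ is multiplied by $[l_i]!$, the columns of the two determinants are, up to these constants, the values of the monic polynomials $p_a$ at the points $\xi_i=q^{l_i}$. Their ratio is therefore a divided difference:
\[
 \Pi_{n-r}(\lambda)=\frac{p_{n-1+r}[\xi_1,\dots,\xi_n]}{q^{r(n-1)}\,p_r(q^n)} .
\]

Now take the divided difference in $x$ of Newton's expansion $\frac1{u-x}=\sum_{a\ge0}p_a(x)/p_{a+1}(u)$, a formal series in $1/u$, and multiply by $p_n(u)$. We get
\[
 \prod_{i=1}^n\frac{u-q^{n-i}}{u-\xi_i}=\sum_{r=0}^n\frac{p_{n-1+r}[\xi_1,\dots,\xi_n]}{\prod_{a=0}^{r-1}(u-q^{n+a})}.
\]
The terms with $r>n$ vanish because every $l_i$ is less than $2n$. Setting $u=q^{2n-1}/z$ gives
\[
 \prod_{i=1}^n\frac{1-\theta^{n+i-1}z}{1-\theta^{n-\lambda_i+i-1}z}=\sum_{r=0}^n\Pi_{n-r}(\lambda)\prod_{a=0}^{r-1}\frac{(1-\theta^{n-a})z}{1-\theta^{n-a-1}z}.
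\]
By Lemma~\ref{lem:marks} with $l=n$, the last product equals $(1-\theta^nz)\sum_t\Prob(|I_t|=n-r)z^t$. The left side is a telescoped product over boxes. Therefore
\begin{equation}\label{eq:gfeig}
 \sum_{t\ge0}Q_t(\lambda)z^t=\frac1{1-\theta^nz}\prod_{\square\in\lambda}\frac{1-\theta^{n-c(\square)}z}{1-\theta^{n-1-c(\square)}z}.
\end{equation}
This is the action of the right side of \eqref{eq:gf} on every seminormal vector of $S^\lambda$.
\end{proof}

Let $Q'_t\in\cH_{[1,n-1]}$ be the marking shuffle of $n-1$ cards. By \eqref{eq:gf},
\begin{equation}\label{eq:rec}
 \mathsf Q_n(z)=\frac{1-\theta Kz}{1-Kz}\,\mathsf Q_{n-1}(\theta z).
\end{equation}
Multiplying by $1-Kz$ gives $Q_{t+1}-KQ_t=\theta^{t+1}(Q'_{t+1}-KQ'_t)$, so
\begin{equation}\label{eq:Kstep}
 \|KQ_t-Q_{t+1}\|_1\le2\theta^{t+1}.
\end{equation}

\begin{lemma}\label{lem:eig}
If $j=n-\lambda_1$, then $\theta^{jt}\le Q_t(\lambda)\le\theta^{jt}(1+\theta^{\lambda_1-\lambda_2})^j$.
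\end{lemma}

\begin{proof}
The right side of \eqref{eq:gfeig} is $G(z)/(1-\theta^jz)$, where $G$ is the product over the $j$ boxes below the first row. The series $G$ has nonnegative coefficients and constant term $1$. Hence $1\le q^{jt}Q_t(\lambda)\le G(q^j)$. Each factor of $G(q^j)$ has the form $(1-\theta^{a+1})/(1-\theta^a)$, where $a=\lambda_1-1-c(\square)>\lambda_1-\lambda_2$, and is therefore at most $1+\theta^a$.
\end{proof}

\subsection{Upper bound for the marking shuffle}

The two ends of the deck reach equilibrium before the middle does.

\begin{lemma}\label{lem:edge}
If $A$ is stochastic and lies in $\cH_{[1,l]}$ or in $\cH_{[n-l+1,n]}$, then
\[
 \|AQ_t-Q_t\|_1\le2\theta^t[l].
\]
\end{lemma}

\begin{proof}
By reflection we may take $A\in\cH_{[1,l]}$. Suppose that $I\cap[1,l]=\emptyset$ and $i<l$. Then $T_w$ and $T_{s_iw}$ have the same coefficient in $Y_I$, so $\tau_iY_I=Y_I$. Thus $AM_I=M_I$ by \eqref{eq:Y}. By Lemma~\ref{lem:marks}, the probability that $I_t$ meets $[1,l]$ is at most $\theta^t[l]$.
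\end{proof}

\begin{proposition}\label{prop:Qupper}
With $N=\lfloor n/2\rfloor$, we have $\|Q_t-U\|_1\le8\,\theta^t[N+1]$.
\end{proposition}

\begin{proof}
Let $\eta=\theta^t[N+1]$. We may assume $\eta\le\frac14$. For $V=U_{[1,N]}U_{[N+1,n]}$, Lemma~\ref{lem:edge} gives $\|Q_t-VQ_t\|_1\le4\eta$. The self-adjoint idempotent $V$ has rank one on $S^{(n-j,j)}$ for $0\le j\le N$, and vanishes on all other irreducible modules. By \eqref{eq:planch}, \eqref{eq:degrees}, Lemma~\ref{lem:eig} and the inequality $[n]\le[N+1]^2$,
\[
 \|VQ_t-U\|_2^2\le\sum_{j\ge1}\bigl(4[n]\theta^{2t}\bigr)^j\le\sum_{j\ge1}(4\eta^2)^j\le9\eta^2 .\qedhere
\]
\end{proof}

\begin{remark}
The term $\frac12\log_qn$ in the $\ell^2$ mixing time comes from the dimension $d_{(n-1,1)}=n-1$. Multiplication by $V$ replaces this dimension by $1$, and costs only $O(q^{n/2-t})$ in total variation when $q$ is fixed. This is why the two distances have different mixing times.
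\end{remark}

\section{Comparison with the marking shuffle}\label{sec:compare}

In this section and the next, $q>1$ is fixed. The constants $C,c>0$ depend only on $q$ and may change from line to line.

\subsection{One step of each chain}

\begin{lemma}\label{lem:step}
For $1\le m\le n$ and $t\ge0$,
\[
 \|L_mQ_t-Q_{t+1}\|_1\le Cq^{n-m}\theta^t .
\]
For $X\in\{K,\bar K,R,P\}$ and $0\le t\le n$,
\[
 \|XQ_t-Q_{t+1}\|_1\le C\theta^{t/2}.
\]
\end{lemma}

\begin{proof}
Let $A,Y,B$ be stochastic. Since $Q_t$ is central,
\[
 (AYB-Y)Q_t=AY(BQ_t-Q_t)+(AQ_t-Q_t)Y .
\]
Suppose that $A$ and $B$ are products of generators lying within distance $a$ of the two ends, that is, of elements of $\cH_{[1,a+1]}$ and $\cH_{[n-a,n]}$, with one factor from each. Lemma~\ref{lem:edge} then gives
\begin{equation}\label{eq:edge2}
 \|(AYB-Y)Q_t\|_1\le\min\{2,\,Cq^a\theta^t\}\le Cq^{a/2}\theta^{t/2}.
\end{equation}
We have $K=(\tau_{n-1}\cdots\tau_m)L_m(\tau_m\cdots\tau_{n-1})$. The first claim follows from \eqref{eq:Kstep} and the first inequality of \eqref{eq:edge2}. The second claim holds for $K$ by \eqref{eq:Kstep}, and for $\bar K$ by reflection.

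For $R$, let $Y$ be the product indexed by $(i,j)$ in \eqref{eq:R}, and put $a=i+j-2$. Its weight is at most $\theta^a$, and $(\tau_1\cdots\tau_{i-1})Y(\tau_{j-1}\cdots\tau_1)=\bar K$. Summing \eqref{eq:edge2} gives
\[
 \|(R-\bar K)Q_t\|_1\le C\theta^{t/2}\sum_{a\ge0}(a+1)\theta^{a/2}\le C\theta^{t/2}.
\]

For $P$, put $a=(i-1)+(n-m)$. The weight of $\tau_{(i\,m)}$ in both \eqref{eq:K} and \eqref{eq:P} is at most $\theta^a$, and the weight of the identity is at most $\theta^{n-1}$. Also $\tau_{(1\,n)}=A\tau_{(i\,m)}A^*$ with $A=(\tau_1\cdots\tau_{i-1})(\tau_{n-1}\cdots\tau_m)$. The same summation shows that $PQ_t$ and $KQ_t$ are both within $C\theta^{t/2}$ of $\tau_{(1\,n)}Q_t$.
\end{proof}

Lemma~\ref{lem:step} keeps a chain close to the marking shuffle once it has come close. Its errors are not small during the first few steps, so a separate argument is needed to begin.

\subsection{The short systematic scan}

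\begin{proposition}\label{prop:KQ}
For all $t\ge0$, we have $\|K^t-Q_t\|_1\le C\theta^{t/3}$. The same holds for $\bar K$.
\end{proposition}

\begin{proof}
We invert \eqref{eq:rec}. Since $L_1=1$,
\[
 \mathsf Q_{n-1}(\theta z)^{-1}=(1-\theta^{n-1}L_1z)\prod_{m=2}^{n-1}\frac{1-\theta^{n-m}L_mz}{1-\theta^{n-m+1}L_mz}=\sum_{\mathbf m}\beta_{\mathbf m}L_{\mathbf m}z^{|\mathbf m|}.
\]
Here $\mathbf m=\{m_1,\dots,m_r\}$ runs over the multisets in $[1,n-1]$, and $L_{\mathbf m}=L_{m_1}\cdots L_{m_r}$. The scalars $\beta_{\mathbf m}$ come from expanding each factor. With $W(\mathbf m)=\sum_a(n-m_a)$, they satisfy $|\beta_{\mathbf m}|\le\theta^{W(\mathbf m)}$. For $t\ge1$, \eqref{eq:rec} now gives
\[
 (1-\theta)K^t=\sum_{|\mathbf m|\le t}\beta_{\mathbf m}L_{\mathbf m}Q_{t-|\mathbf m|}.
\]
The trivial representation shows that these $\beta_{\mathbf m}$ add up to $1-\theta$. Hence
\[
 (1-\theta)\|K^t-Q_t\|_1\le\sum_{|\mathbf m|\le t}\theta^{W(\mathbf m)}\,\|L_{\mathbf m}Q_{t-|\mathbf m|}-Q_t\|_1 .
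\]
Absorb the $r$ factors of $L_{\mathbf m}$ one at a time, using Lemma~\ref{lem:step}. Since $r\le W=W(\mathbf m)$, the last norm is at most
\[
 C\sum_{a=1}^rq^{n-m_a}\theta^{t-a}\le Cq^{2W}\theta^t .
\]
It is also at most $2$, so it is at most $Cq^{2W/3}\theta^{t/3}$. Finally,
\[
 \sum_{\mathbf m}\theta^{W(\mathbf m)/3}\le\prod_{i\ge1}(1-\theta^{i/3})^{-1}<\infty .
\]
The statement for $\bar K$ follows by reflection.
\end{proof}

\subsection{The other two shuffles}

\begin{proof}[Proof of Theorem~\ref{T-compare}]
Let $\delta_t=\|X^t-Q_t\|_1$ for $t\le n$. By Proposition~\ref{prop:KQ}, only $X=P$ and $X=R$ remain. Put $\alpha=(1-\theta)^2$. We have $[n]\le q^{n-1}/(1-\theta)$ and $\Sigma_k\le[n-1]/(1-\theta)$. Comparing \eqref{eq:K}--\eqref{eq:P}, we obtain
\[
 X=\alpha K^\sharp+(1-\alpha)Y
\]
with $Y$ stochastic, where $K^\sharp=K$ for $P$ and $K^\sharp=\bar K$ for $R$. By linearity, $Y$ also satisfies the second bound of Lemma~\ref{lem:step}.

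Expand $X^t$ as the mean of a random word in $K^\sharp$ and $Y$. Outside an event of probability at most $(1-\alpha^a)^{\lfloor t/a\rfloor}$, the word contains $a$ consecutive letters $K^\sharp$. Replace them by $Q_a$, at a cost of $C\theta^{a/3}$. Since $Q_a$ is central, it can be moved to the right end of the word. The other letters are then absorbed one at a time, at a total cost of $C\sum_{r\ge a}\theta^{r/2}$. Thus, for every $a\ge1$,
\[
 \delta_t\le C\theta^{a/3}+2(1-\alpha^a)^{\lfloor t/a\rfloor}.
\]
In particular, there is $t_0=t_0(q)$ such that $\delta_t\le\frac14$ for $t_0\le t\le n$.

To obtain an exponential rate, write
\[
 X^{r+t}=(X^r-Q_r)(X^t-Q_t)+X^rQ_t+X^tQ_r-Q_rQ_t\qquad(r+t\le n).
\]
Each of the last three products is within $C\theta^{\min(r,t)/3}$ of $Q_{r+t}$. For the first two this is Lemma~\ref{lem:step}. For the third, first replace $Q_r$ by $K^r$. Therefore
\[
 \delta_{r+t}\le\delta_r\delta_t+C\theta^{\min(r,t)/3}.
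\]
Set $c=\frac{\log2}{2t_0}$, with $t_0$ so large that $C\theta^{(t-1)/6}\le\frac14e^{-ct}$ for all $t\ge2t_0$. The bound $\delta_t\le\frac12e^{-ct}$ holds for $t_0\le t<2t_0$. It follows for $2t_0\le t\le n$ by induction, splitting $t$ into $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$.
\end{proof}

\section{The limit profile}\label{sec:profile}

By Proposition~\ref{prop:density}, the density $f_m$ depends only on the Motzkin path of $w$. We first identify that path under $\pi$ with the walk \eqref{eq:walk}.

\begin{lemma}\label{lem:path}
Let $w$ have law $\pi$, and condition on the types of $1,\dots,i$, where $i<n$. Put $h=h_i$, $u=n-i$ and $g=u-h$. Then $i+1$ is up, level, fixed or down with probabilities
\[
 \frac{q^{2h+1}[g][g-1]}{[u]^2},\qquad\frac{2q^h[h][g]}{[u]^2},\qquad\frac{q^{2h}[g]}{[u]^2},\qquad\frac{[h]^2}{[u]^2}.
\]
\end{lemma}

This is a form of the known enumeration of Motzkin paths by inversions \cite{Bia,Eli}. We include the short proof.

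\begin{proof}
Condition further on the points $(j,w(j))$ in $[1,i]^2$, and delete their rows and columns. What remains is a permutation $w'\in S_{u+h}$ with no point in $[1,h]^2$. The difference $\ell(w)-\ell(w')$ is determined by the conditioning. So $w'$ has weight $q^{\ell(w')}$, and the type of $i+1$ in $w$ is that of $h+1$ in $w'$. Choosing the values of $w'$ in order shows that the total weight is
\[
 Z(u,h)=q^{h^2}\,[u]!^2/[u-h]! .
\]
The permutations in which $h+1$ is up have weight $Z(u-1,h+1)$. Deleting the points in row and column $h+1$ shows that the fixed case has weight $q^{2h}Z(u-1,h)$, and the down case has weight $q^{2h-1}[h]^2Z(u-1,h-1)$. Divide by $Z(u,h)$. The level case is the remainder, because $[u]=[h]+q^h[g]$ and $[g]=1+q[g-1]$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $n\to\infty$ with fixed parity.
\begin{enumerate}
\item For the walk \eqref{eq:walk} started at $(n,-\frac n2)$, the law of $(D_y,F_y)_y$ converges in total variation. In the limit, the series defining $\Lambda_s$ converges absolutely almost surely.
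\item The walk can be coupled with $w\sim\pi$ so that, with probability $1-o(1)$, its first $n$ steps have the types of $1,\dots,n$ in $w$, and all later steps are down.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n'<n$ have the same parity. With probability $\prod_{g=n'+1}^n(1-\theta^g)$, the walk makes only up steps until it reaches $(n',-\frac{n'}2)$. Up steps do not contribute to $D_y$ or $F_y$, so the laws form a Cauchy sequence. Almost surely, $(D_y,F_y)=(1,0)$ for all sufficiently negative $y$, and $(D_y,F_y)=(0,0)$ for all sufficiently large $y$. Hence \eqref{eq:gamma} is analytic near $0$, and $\gamma_r$ grows at most exponentially. This proves (1).

For (2), the pair $(n-i-h_i,\,h_i-\frac n2)$ starts at $(n,-\frac n2)$ and makes the moves listed in \eqref{eq:walk}. The probabilities in Lemma~\ref{lem:path} are those of \eqref{eq:walk}, multiplied by $(1-\theta^u)^{-2}$ and by $1$, $1-\theta^h$, $1$, $(1-\theta^h)^2$ respectively. Since $g+h=u$, the two transition laws differ by $O(\theta^u)$. We can therefore couple the first $\lfloor 3n/4\rfloor$ steps with failure probability $O(\theta^{n/4})$. The expected number of steps other than up steps that the walk takes from a given $g\ge1$ is $O(\theta^g)$. So with probability $1-o(1)$ it has reached $g=0$ by that time. From then on, both processes only go down.
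\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-profile}]
Let $t=\frac n2+s$ and $m=n-t$. By Lemma~\ref{lem:marks}, $\Prob(|I_t|\ne m)\le\theta^m/(q-1)$. Together with Theorem~\ref{T-compare}, this gives
\begin{equation}\label{eq:reduce}
 d_n(t)=\tfrac12\|\Pi_m-U\|_1+o(1)=\E_\pi(1-f_m)_++o(1).
\end{equation}

\emph{Convergence.} Define $\gamma_r(w)$ by
\[
 \frac{\prod_{i=1}^n(1+zx_i(w))}{\prod_{h\ge1}(1+(q-1)\theta^hz)}=\sum_{r\ge0}\gamma_r(w)\bigl((q-1)\theta^{n/2}z\bigr)^r .
\]
By Euler's identity, the denominator is $\sum_rz^r/[r]!$. Proposition~\ref{prop:density} then gives the exact formula
\[
 f_m(w)=\sum_{r=0}^m\gamma_r(w)\,q^{-\binom r2-rs}\prod_{a=0}^{r-1}(1-\theta^{m-a}).
\]
On the event of Lemma~\ref{lem:limit}(2), height $h$ in $w$ is height $y=h-\frac n2$ of the walk. The later steps add exactly one down step from each $y\le-\frac n2$. So the $\gamma_r(w)$ are the coefficients of the product \eqref{eq:gamma} for that walk. By Lemma~\ref{lem:limit}(1), we can arrange that $\gamma_r(w)=\gamma_r$ for all $r$, with probability $1-o(1)$. Dominated convergence in $r$ now shows that $f_m\to\Lambda_s$ in distribution. Since $0\le(1-f_m)_+\le1$, \eqref{eq:reduce} tends to $\Phi_q(s)$.

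\emph{The right tail.} Theorem~\ref{T-compare} and Proposition~\ref{prop:Qupper} give $\Phi_q(s)\le4q^{1-s}/(q-1)$. As $s\to\infty$ in a fixed class modulo $1$, we have $q^s(\Lambda_s-1)\to\gamma_1$ almost surely. By Fatou's lemma,
\[
 \liminf_{s\to\infty}q^s\Phi_q(s)\ge\E(-\gamma_1)_+ .
\]
For either parity, there is positive probability that the walk reaches $g=0$ without a fixed or down step. On this event $\gamma_1=-\sum q^{-y}<0$, where the sum is over the heights above the maximum. So the lower bound holds for large $s$. It extends to all $s\ge0$ because $\Phi_q(s)\ge\Phi_q(s+1)$.

\emph{The left tail.} Let $s\ge0$, $r=2s$ and $m=\frac n2+s$. Then $1-\Phi_q(-s)=\lim\E_\pi\min(1,f_m)$. If $f_m(w)>0$, at least $m$ indices are fixed or down. There are as many up indices as down indices, so at least $2m-n=r$ indices are fixed. The walk leaves a given value $g\ge1$ by a fixed step with conditional probability $(q-1)\theta^g/(1+\theta^g)\le(1-\theta)\theta^{g-1}$. Therefore
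\[
 1-\Phi_q(-s)\le\sum_{1\le g_1<\dots<g_r}\ \prod_{a=1}^r(1-\theta)\theta^{g_a-1}=\frac1{[r]!}.
\]
Conversely, let $\rho=\prod_{g\ge1}(1-\theta^g)$. With probability at least $\rho^3/[r]!$, the walk goes up until $g=r$ and then makes $r$ fixed steps. The corresponding path has $r$ fixed points at height $H=m-r$, and one down step from each height $1,\dots,H$. For this path,
\[
 f_m=[m]!\;\theta^{rH}\prod_{h=1}^H(q-1)\theta^h=\prod_{h=1}^H(1-\theta^h)\prod_{h=H+1}^m\theta^H[h]\ \ge\ \rho .
\]
Hence $1-\Phi_q(-s)\ge\rho^4/[r]!$.
\end{proof}

\begin{remark}
The chain induced by random transvections, as computed in \cite{DRS}, differs from $P$ with $k=n-1$ only in the weight of the identity and the resulting normalization. Both weights are $O(n\theta^n)$. The laws after $t\le n$ steps thus differ by $O(n^2\theta^n)$, and Theorem~\ref{T-profile} holds for that chain too.
\end{remark}

\section{The short systematic scan for every \texorpdfstring{$q$}{q}}\label{sec:scan}

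Now $q>1$ is arbitrary and $n\ge8$. Write $\varepsilon=\log q$ and $N=\lfloor n/2\rfloor$. The constants of Section~\ref{sec:compare} deteriorate as $q\to1$, so we use only Section~\ref{sec:marking}.

\subsection{Upper bound}

\begin{proposition}\label{prop:scanupper}
For $t\ge0$, we have $\|K^t-U\|_1\le17\,\theta^t[N+1]$.
\end{proposition}

\begin{proof}
We may assume that $\eta=\theta^t[N+1]\le\frac14$, which forces $t\ge1$. Let $j=n-\lambda_1\ge1$. An eigenvalue $\beta$ of $K$ on $S^\lambda$ equals $\theta^j$ if $n$ lies in the first row of the tableau. Otherwise $0<\beta\le\theta^j\theta^{\lambda_1-\lambda_2}$. In both cases, Lemma~\ref{lem:eig} gives
\[
 |\beta^t-\beta\,Q_{t-1}(\lambda)|\le2^j\theta^{jt}\theta^{\lambda_1-\lambda_2}.
\]
We have $\lambda_1-\lambda_2\ge(n-2j)_+$. Also $2(n-2j)_++\binom j2\ge\frac n2$: the first term suffices if $j\le\frac{3n}8$, and otherwise $j\ge4$ and the second term suffices. By \eqref{eq:planch} and \eqref{eq:degrees},
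\[
 \|K^t-KQ_{t-1}\|_2^2\le\theta^{n/2}\sum_{j\ge1}\frac{A^j}{j!}\le e^{-n\varepsilon/2}Ae^A,\qquad A=4n[n]\theta^{2t}.
\]
Next, $[n]\le[N]+q^N[N+1]$ and $q^N\le1+\varepsilon[N+1]$. Since $[N+1]\ge\frac n2$, it follows that
\[
 A\le4\eta^2(4+n\varepsilon)\le1+\frac{n\varepsilon}4 .
\]
The squared norm is therefore at most $4e\eta^2(4+n\varepsilon)e^{-n\varepsilon/4}\le16e\eta^2\le49\eta^2$. Adding the errors in \eqref{eq:Kstep} and Proposition~\ref{prop:Qupper}, we get $\|K^t-U\|_1\le(7+2+8)\eta$.
\end{proof}

\subsection{Lower bound}

Let $\kappa(w)=\#\{i\le N:w(i)\le N\}$, and let $\operatorname{fix}(w)$ count the fixed points of $w$ in $[1,N]$. For an integer $b\ge2$, set
\[
 \mathcal E=\{w:\ q^{\kappa(w)}\ge b\ \text{ or }\ \operatorname{fix}(w)\ge b\}.
\]

\begin{lemma}\label{lem:test}
We have $\pi(\mathcal E)\le3/b$. If $|I\cap[1,N]|\ge b^3$, then $M_I(\mathcal E)\ge1-2/b$.
\end{lemma}

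\begin{proof}
Under $\pi$, the set $w([1,N])$ has the law in Lemma~\ref{lem:marks} with $m=N$. So $\E_\pi q^\kappa=1+(q-1)[N]^2/[n]\le2$. Summing coefficients in \eqref{eq:Y} with $I=\{i\}$ gives $\E_\pi x_i=q^{i-1}/[n]$. At a fixed point $x_i\ge\theta^{i-1}$, so $\E_\pi\operatorname{fix}\le\sum_{i\le N}q^{2i-2}/[n]\le1$. Markov's inequality gives the first claim.

Let $I=\{i_1<\dots<i_m\}$ and $J=|I\cap[1,N]|$. After $\tau_{v_I^{-1}}$ and $U_{[m+1,n]}$ have acted on the ordered deck, card $i_a$ lies in position $a$ for each $a\le m$. The factor $\tau_{v_I}$ then performs the sweeps $\tau_{i_a-1}\cdots\tau_a$ in the order $a=m,m-1,\dots,1$. Sweep $a$ begins with card $i_a$ still in position $a$, and no later sweep touches position $i_a$.

The last $J$ sweeps act inside $[1,N]$, so $\kappa$ is determined before they begin. For $a\le J$, card $i_a$ reaches position $i_a$ if every exchange in its sweep is accepted. Only an exchange with a smaller card can be refused, and there are at most $\kappa$ such cards in the first $N$ positions. So on the event $q^\kappa<b$, each of these sweeps creates a fixed point with conditional probability at least $\theta^\kappa>1/b$. By Chebyshev's inequality,
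\[
 M_I(\mathcal E^c)\le\Prob\bigl(\operatorname{Bin}(b^3,1/b)<b\bigr)\le(b-1)^{-2}\le2/b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-scan}]
Proposition~\ref{prop:scanupper} gives the bound on $d_n(t)$. Hence $\tmix(\delta)\le\log_q[N+1]+\varepsilon^{-1}\log(9/\delta)+1$.

For the lower bound, put $B=b^3$ and suppose that
\begin{equation}\label{eq:tlow}
 0\le t\le\log_q\frac{[N+1]}{[B]}-\frac1\varepsilon .
\end{equation}
This forces $B\le N$. By Lemma~\ref{lem:marks}, the time at which $|I_t\cap[1,N]|$ drops below $B$ is a sum of independent geometric variables. Its mean and variance satisfy
\[
 \sum_{j=B}^N\frac1{1-\theta^j}\ge\int_B^{N+1}\frac{dx}{1-\theta^x}=\log_q\frac{[N+1]}{[B]},\qquad
 \sum_{j=B}^N\frac{\theta^j}{(1-\theta^j)^2}\le\sum_{j\ge B}\frac1{j^2\varepsilon^2}\le\frac2{B\varepsilon^2}.
\]
By Chebyshev's inequality, $|I_t\cap[1,N]|\ge B$ with probability at least $1-2/B\ge1-1/b$. Lemma~\ref{lem:test} then gives
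\[
 \tfrac12\|Q_t-U\|_1\ge1-6/b .
\]

It remains to pass from $Q_t$ to $K$. By \eqref{eq:rec}, $Q_t$ is the convex combination
\[
 Q_t=\theta^tQ'_t+(1-\theta)\sum_{r=0}^{t-1}\theta^rK^{t-r}Q'_r .
\]
Let $r_0=\lceil1/\varepsilon\rceil$ and $t\ge r_0$. The terms with $r<r_0$ have total weight $1-\theta^{r_0}\ge\frac12$. Each of them is within total variation distance $d_n(t-r_0)$ of $U$. Hence
\[
 \tfrac12\|Q_t-U\|_1\le1-\tfrac12\bigl(1-d_n(t-r_0)\bigr),
\]
and so $d_n(t-r_0)\ge1-12/b$ whenever $t\ge r_0$ satisfies \eqref{eq:tlow}. Choose $b>12/(1-\delta)$. Since $\log_q[B]\le B+\varepsilon^{-1}\log B$, we obtain $\tmix(\delta)\ge\log_q[N+1]-C_\delta(1+1/\varepsilon)$.

Finally, $\log_q[N+1]\ge\max\{N,\varepsilon^{-1}\log(N+1)\}$. Its ratio to $1+1/\varepsilon$ tends to infinity uniformly in $q$, which proves cutoff.
\end{proof}

\begin{remark}
Theorem~\ref{T-profile} concerns fixed $q$. When $q_n\to1$, we have not determined the profile of the scan, nor the cutoff times of $P$ and $R$.
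\end{remark}

\end{document}
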